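\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}\ }

\title{A short proof of compactness for immersions with bounded second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the Langer--Breuning compactness theorem for closed immersed manifolds with bounded volume and $L^p$-bounded second fundamental form, in any dimension and codimension. Each immersion is lifted to an embedding, and an explicit formula gives a retraction onto its image. The reparametrizations are restrictions of these retractions. The same construction then yields the localized theorem for proper immersions.
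\end{abstract}

\section{Introduction}

J.~Langer proved in \cite{langer} that closed surfaces immersed in $\R^3$, with bounded area and with second fundamental form bounded in $L^p$ for some $p>2$, subconverge in $C^1$ once they are suitably reparametrized. K.~Corlette \cite{corlette} obtained a finiteness theorem in higher dimension and codimension, and S.~Delladio \cite{delladio} extended the compactness statement to hypersurfaces. The full result is due to P.~Breuning \cite[Theorem 1.1]{breuning}. Our aim is a simpler proof of it.

\begin{theorem}[Compactness on closed manifolds]\label{main}
Let $1\le m<p\le\infty$, $q\in\R^n$ and $\mathcal A,\mathcal V>0$. Denote by $\mathfrak F$ the class of immersions $f\in W^{2,p}(M,\R^n)$, with $M$ any closed connected $m$-manifold, that satisfy
\[
\|A(f)\|_{L^p(M)}\le\mathcal A,\qquad \vol(M)\le\mathcal V,\qquad q\in f(M).
\]
Given $f^i:M^i\to\R^n$ in $\mathfrak F$, there are, along a subsequence, an immersion $f:M\to\R^n$ in $\mathfrak F$ and diffeomorphisms $\phi^i:M\to M^i$ with $f^i\circ\phi^i\to f$ in $C^1(M,\R^n)$.

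Connectedness may be dropped from the definition of $\mathfrak F$ if the images $f^i(M^i)$ stay in a fixed ball.
\end{theorem}

Here $A$ is the second fundamental form, and norms and volumes refer to the induced metric. Connectedness is tacit in \cite{breuning}. Some such hypothesis is needed, as one sees from two unit spheres of which one moves off to infinity. Our $\phi^i$ are $C^1$-diffeomorphisms of class $W^{2,p}$, and they can be replaced by smooth ones (Remark \ref{smooth}).

The curvature bound gives graph charts of uniform size, and these subconverge. The difficulty is to assemble the $\phi^i$ from the charts. Langer projects along an averaged normal. Breuning builds a limit manifold as a quotient of balls and projects along a smoothed field of normal planes (see also \cite{breuninglip}). He obtains bijectivity from tubular neighborhoods and several nested covers, and convergence by differentiating an implicit equation. Tubular neighborhoods are also the tool in the embedded case \cite{ksv}. For pointwise curvature bounds see \cite{shen,smith,cooper}. The proof in \cite{smith} goes through the Cheeger--Gromov compactness theorem, whose own proof has to solve the same assembling problem.

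We replace this part of the argument by a formula. Appending cut-off coordinates to $f^i$ gives an embedded submanifold $\Sigma^i\subset\R^N$ which, in each of finitely many fixed open sets, is a graph over a fixed coordinate plane. Cut off the vertical projections onto these graphs and compose them. The result is a map $Q^i:\R^N\to\R^N$ that retracts a neighborhood of $\Sigma^i$ onto $\Sigma^i$. The $Q^i$ converge locally in $C^1$ because the charts do. Since $Q^j$ is the identity on $\Sigma^j$, for large $i$ and $j$ the restriction
\[
Q^i:\Sigma^j\to\Sigma^i
\]
is a small Lipschitz perturbation of the identity, and this is the required diffeomorphism. The proof of Theorem \ref{main} occupies Sections \ref{charts}--\ref{conv}. It constructs no limit manifold, normal field or tubular neighborhood, and it keeps no record of how the charts overlap.

Several ingredients are old. Section \ref{charts} is Langer's argument, included for completeness, and it was also his idea to take a late member $M^j$ of the sequence as the domain of the limit. The lift is Whitney's embedding, a standard device in Riemannian convergence theory \cite{kasue,anderson}, where it is followed by a normal projection. Patching one chart at a time is familiar from \cite{cheeger} and from the theory of neighborhood retracts \cite{hanner}. Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{fiklN} combine a Whitney embedding with compositions of cut-off projections onto affine planes, in order to construct manifolds from approximate data. Our contribution is the observation that projecting onto the graphs themselves gives exact retractions, which depend continuously on the charts and supply the diffeomorphisms together with all their estimates.

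Applying the theorem to a sequence of pairwise non-diffeomorphic manifolds gives the usual consequence.

\begin{cor}
The domains of the immersions in $\mathfrak F$ fall into finitely many diffeomorphism types.
\end{cor}

In Section \ref{proper} the same retractions give Breuning's localized theorem, together with the convergence of measures \cite[Theorem 1.3 and Corollary 1.4]{breuning}. We write $\hat B_R$ for the open ball of radius $R$ about $0$ in $\R^n$, and $\mu^i$, $\mu$ for the images under $f^i$, $f$ of the induced volume measures.

\begin{theorem}[Compactness for proper immersions]\label{local}
Let $f^i:M^i\to\R^n$ be smooth proper immersions of $m$-manifolds without boundary, not necessarily connected, with $0\in f^i(M^i)$. Suppose that for all $R>0$ and $l\ge0$
\begin{equation}\label{localbounds}
\mu^i(\hat B_R)\le C(R),\qquad |\nabla^lA^i|\le C_l(R)\ \text{ on }(f^i)^{-1}(\hat B_R).
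\end{equation}
After passing to a subsequence and renumbering, there are a smooth proper immersion $f:M\to\R^n$ of an $m$-manifold without boundary, open sets $U^1\subset\subset U^2\subset\subset\cdots$ exhausting $M$, and diffeomorphisms $\phi^i:U^i\to(f^i)^{-1}(\hat B_i)$ such that
\[
\|f^i\circ\phi^i-f\|_{C^0(U^i)}\to0\qquad\text{and}\qquad f^i\circ\phi^i\to f\ \text{ locally smoothly.}
\]
The limit satisfies \eqref{localbounds}, and $\mu^i\to\mu$ in $C^0_c(\R^n)'$.
\end{theorem}

\section{Graph charts of uniform size}\label{charts}

Manifolds are smooth and have no boundary. We write $B_\rho$ for the open ball of radius $\rho$ about $0$ in $\R^m$, and we use Euclidean norms for matrices and tensors. We need three textbook facts about Sobolev maps of $m<p$ variables.
\begin{itemize}
\item[(S1)] On a ball or a closed manifold, $W^{2,p}$ embeds compactly in $C^1$. For $v\in W^{1,p}(B_\rho)$, Morrey's inequality gives $|v-v(0)|\le C\rho^{1-m/p}\|Dv\|_{L^p(B_\rho)}$.
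\item[(S2)] On such domains, taking products and composing with a smooth outer map preserve boundedness in $W^{2,p}$.
\item[(S3)] If a $C^1$-diffeomorphism $\tau$ between open subsets of $\R^m$ is in $W^{2,p}_{\rm loc}$, then so is $\tau^{-1}$, and the chain rule holds for $G\circ\tau$ when $G\in W^{2,p}_{\rm loc}$. On balls, a change of variables therefore bounds $\|G\circ\tau\|_{W^{2,p}}$ in terms of $\|G\|_{W^{2,p}}$, $\|\tau\|_{W^{2,p}}$ and the bi-Lipschitz constant of $\tau$.
\end{itemize}
In this section $f:M\to\R^n$ is a proper immersion of class $W^{2,p}_{\rm loc}$, with induced metric $g$ and distance $d$.

\begin{lemma}\label{graph}
There is $r=r(m,n,p,\mathcal A)\in(0,\frac18]$ with the following property. Let $x\in M$ and suppose $\|A\|_{L^p}\le\mathcal A$ on $\{|f-f(x)|<1\}$. Choose Euclidean coordinates in which $f(x)=0$ and the tangent plane at $x$ is $\R^m\times\{0\}$. Then there is a diffeomorphism $\sigma$ from $B_{3r}$ onto an open subset of $M$ with
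\begin{equation}\label{graphform}
\sigma(0)=x,\qquad f(\sigma(y))=(y,u(y)),\qquad |Du|\le1,
\end{equation}
and $\|D^2u\|_{L^p(B_{3r})}\le3\mathcal A$.
\end{lemma}

\begin{proof}
Let $h:M\to\R^m$ consist of the first $m$ components of $f$. Call $\rho$ admissible if some $C^1$-map $\sigma:B_\rho\to M$ satisfies \eqref{graphform}. Then $h\circ\sigma=\id$, so $\sigma$ is a diffeomorphism onto an open set, and $u\in W^{2,p}_{\rm loc}$ by (S3). Two such maps agree on an open and closed subset of the smaller ball, hence on all of it. Small radii are admissible by the inverse function theorem. So there is a largest admissible $\rho\le3r$.

For $\zeta\in\R^{n-m}$ the vector $(-Du^T\zeta,\zeta)$ is normal and has length at most $\sqrt2|\zeta|$. Hence the normal part of $(0,\zeta)$ has length at least $|\zeta|/\sqrt2$. As $A_{\alpha\beta}=(0,\partial_{\alpha\beta}u)^\perp$ and $I\le(g_{\alpha\beta})\le2I$, we get $|D^2u|\le3|A|$. Since $\sigma$ is injective and $|f\circ\sigma|<1$, it follows that $\|D^2u\|_{L^p(B_\rho)}\le3\mathcal A$. Now $Du(0)=0$, so (S1) gives
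\[
|Du|\le C\mathcal A\,r^{1-m/p}\le\tfrac12
\]
once $r$ is fixed small enough.

Suppose that $\rho<3r$. The map $\sigma$ is Lipschitz for $d$ and has relatively compact image, so it extends continuously to $\overline B_\rho$, still with $h\circ\sigma=\id$. Along the compact set $\sigma(\overline B_\rho)$ the tangent planes are graphs over $\R^m$ of slope at most $\frac12$. Thus $h$ is injective on this set and a local diffeomorphism near it. It is therefore a diffeomorphism on a neighborhood of the set, on which we may assume the slope to be less than $1$. This makes a larger radius admissible, a contradiction.
\end{proof}

We call $\xi:B_3\to M$, $\xi(y)=\sigma(ry)$, a \emph{graph chart} centered at $x$. It satisfies
\begin{equation}\label{chart1}
r|e|\le|D(f\circ\xi)e|\le2r|e|\quad(e\in\R^m),\qquad \|f\circ\xi-f(x)\|_{W^{2,p}(B_3)}\le C,
\end{equation}
where $C=C(m,n,p,\mathcal A)$. Moreover
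\begin{equation}\label{chart2}
\xi^{-1}=\ell\circ f\ \text{ on }\xi(B_3),\quad\text{with $\ell:\R^n\to\R^m$ affine and $\tfrac1r$-Lipschitz.}
\end{equation}

\begin{lemma}\label{cover}
Let $S\subset M$, and suppose that on the set $\{\dist(f,f(S))<1\}$ the volume is at most $\mathcal V$ and $\|A\|_{L^p}\le\mathcal A$. Then there are graph charts $\xi_1,\dots,\xi_s$ centered in $S$ with $S\subset\bigcup_a\xi_a(B_1)$ and $s\le C(m,n,p,\mathcal A)\,\mathcal V$.
\end{lemma}

\begin{proof}
Let $\xi$ be centered at $x\in S$. By \eqref{chart1}, the set $\xi(B_{1/4})$ lies in $\{d(x,\cdot)<r/2\}$ and has volume at least $r^m|B_{1/4}|$. Hence a subset of $S$ whose points have mutual distances at least $r$ has at most $\mathcal V/(r^m|B_{1/4}|)$ elements. Take a maximal such subset as the set of centers. A path from $x$ that leaves $\xi(B_1)$ meets $\xi(\partial B_1)$, where $|f-f(x)|\ge r$. So $\xi(B_1)$ contains $\{d(x,\cdot)<r\}$, and by maximality these sets cover $S$.
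\end{proof}

\section{Lifting immersions to embeddings}\label{lift}

Let $\xi_1,\dots,\xi_s$ be graph charts such that the sets $\xi_a(B_1)$ cover $M$. Fix a nonnegative $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and put $\omega(y)=\chi(y)\,(1,y)\in\R\times\R^m$. Let $w_a=\omega\circ\xi_a^{-1}$ on $\xi_a(B_3)$ and $w_a=0$ on the rest of $M$. We define
\[
F=(f,w_1,\dots,w_s):M\to\R^N=\R^n\times(\R\times\R^m)^s,\qquad G_a=F\circ\xi_a:B_3\to\R^N.
\]
Let $\pi_0,\pi_1,\dots,\pi_s$ be the projections of $\R^N$ onto its factors. For $a\ge1$ let $\eta_a:\R^N\to\R^m$ be the second component of $\pi_a$, and consider the open set
\[
Z_a=\pi_a^{-1}\{(t,y):|y|<2t\}.
\]

\begin{defi}\label{position}
A set $\Sigma\subset\R^N$ is in graph position, with $C^1$-maps $G_1,\dots,G_s:B_3\to\R^N$, if for each $a$
\[
\pi_a(G_a(y))=(1,y)\ \text{ for }y\in B_2\qquad\text{and}\qquad \Sigma\cap Z_a=G_a(B_2).
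\]
In particular $z=G_a(\eta_a(z))$ for all $z\in\Sigma\cap Z_a$.
\end{defi}

\begin{lemma}\label{embed}
\begin{itemize}
\item[a)] The set $\Sigma=F(M)$ is in graph position. The map $F$ is injective, and $F^{-1}=\xi_a\circ\eta_a$ on $\Sigma\cap Z_a$.
\item[b)] We have $|dF(X)|\le C|df(X)|$ for all $X\in TM$, and $\|G_a\|_{W^{2,p}(B_3)}\le C$. Here $C$ depends only on $m,n,p,\mathcal A,s$ and an upper bound for $|f|$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $y\in B_2$ we have $w_a(\xi_a(y))=(1,y)$. Conversely, let $F(x)\in Z_a$. Then $w_a(x)\ne0$, so $x=\xi_a(y)$ for some $y$, and $\chi(y)|y|<2\chi(y)$ forces $y\in B_2$. Thus $F^{-1}(Z_a)=\xi_a(B_2)$. These sets cover $M$, and the claims follow.

b) By \eqref{chart2}, near any point of $M$ the function $w_b$ equals either $0$ or $\omega\circ\ell_b\circ f$. Hence $|dw_b|\le C|df|$. With $v=f\circ\xi_a$ we also get $|D^2(w_b\circ\xi_a)|\le C(|Dv|^2+|D^2v|)$. Now use \eqref{chart1}.
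\end{proof}

\section{Construction of the retractions}\label{retr}

Let $K=\{1\}\times\overline B_1$. Fix a smooth function $\theta$ on $\R\times\R^m$ with $\theta=1$ where $\dist(\cdot,K)\le\frac1{10}$ and $\theta=0$ where $\dist(\cdot,K)\ge\frac2{10}$. Note that
\begin{equation}\label{room}
\dist((t,y),K)\le\tfrac3{10}\quad\Longrightarrow\quad |y|\le\tfrac{13}{10}<2t.
\end{equation}
Given $C^1$-maps $G_1,\dots,G_s:B_3\to\R^N$, we define $C^1$-maps of $\R^N$ to itself by
\begin{equation}\label{formula}
P_a(z)=z+\theta(\pi_a(z))\,\bigl(G_a(\eta_a(z))-z\bigr),\qquad Q_a=P_a\circ\dots\circ P_1,\qquad Q_0=\id,
\end{equation}
where $P_a(z)=z$ if $\theta(\pi_a(z))=0$. Decorated symbols such as $Q_a'$ and $Q_a^i$ denote the maps built from $G_a'$ and $G_a^i$. Nothing in this section changes if $\R^N$ has further factors.

\begin{lemma}\label{retract}
\begin{itemize}
\item[a)] Let $\Sigma$ be in graph position. Then every $Q_a$ fixes $\Sigma$ pointwise. If $z\in\R^N$ and $\theta(\pi_a(Q_{a-1}(z)))=1$ for some $a$, then $Q_s(z)\in\Sigma$.
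\item[b)] Let $l\ge1$. If $G_a^i\to G_a$ in $C^l(\overline B_2)$ for all $a$, then $Q_a^i\to Q_a$ in $C^l$ on bounded sets for all $a$.
\end{itemize}
\end{lemma}

\begin{proof}
a) If $z\in\Sigma$ and $\theta(\pi_a(z))\neq0$, then $z\in Z_a$ by \eqref{room}, so $G_a(\eta_a(z))=z$. Thus each $P_a$ fixes $\Sigma$. Under the second hypothesis $Q_a(z)\in G_a(B_2)\subset\Sigma$, and the remaining maps $P_{a+1},\dots,P_s$ leave this point where it is.

b) For the $P_a^i$ this is read off from \eqref{formula}, and it passes to compositions by the chain rule.
\end{proof}

The next lemma produces the diffeomorphisms in both theorems.

\begin{lemma}\label{compare}
Let $\Sigma$ and $\Sigma'$ be in graph position, with maps $G_a$ and $G_a'$. Let $D\subset\R^N$ be a closed ball containing all $G_a(B_2)$, and let $\Lambda\ge1$ be a Lipschitz constant for all $G_a|_{B_2}$. Assume that
\begin{equation}\label{close}
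\|Q_b'-Q_b\|_{C^1(D)}\le\frac1{10\Lambda}\qquad\text{for }b=1,\dots,s.
\end{equation}
Then the following statements hold for all $a$ and $b$.
\begin{itemize}
\item[a)] On $\Sigma\cap D$ the map $Q_b'-\id$ is bounded by $\frac1{10}$ and is $\frac1{10}$-Lipschitz. The same is true of $\tau-\id$ on $B_2$, where $\tau=\eta_a\circ Q_b'\circ G_a$.
\item[b)] $|Q_s'(z)-Q_s'(\tilde z)|\ge\frac12|z-\tilde z|$ for $z,\tilde z\in\Sigma\cap D$.
\item[c)] $Q_s'$ maps $G_a(\overline B_1)$ into $\Sigma'$.
\item[d)] If $Q_s'(G_a(B_2))$ lies in $\Sigma'$, then it contains $G_a'(B_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $Q_b'-\id=Q_b'-Q_b$, and therefore $\tau-\id=\eta_a\circ(Q_b'-Q_b)\circ G_a$. Since $D$ is convex, \eqref{close} gives a), and b) follows.

For $z\in G_a(\overline B_1)$ we have $\pi_a(z)\in K$. So $\theta(\pi_a(Q'_{a-1}(z)))=1$ by a), and Lemma \ref{retract}~a) gives c).

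For d) take $b=s$ and let $y_0\in B_1$. By a), $y\mapsto y_0+y-\tau(y)$ is a contraction of $\overline B_{11/10}$ into itself. Let $y$ be its fixed point and $z=Q_s'(G_a(y))$. Then $\pi_a(z)=(t,y_0)$ with $t\ge\frac9{10}$. Hence $z\in\Sigma'\cap Z_a$, and so $z=G_a'(y_0)$.
\end{proof}

\section{Convergence of the reparametrized immersions}\label{conv}

\noindent\textbf{Proof of Theorem \ref{main}.}

\step{1}{The diffeomorphisms}
Apply Lemma \ref{cover} to $f^i$ with $S=M^i$. Along a subsequence the number $s$ of charts is constant. The sets $f^i(\xi_a^i(B_1))$ have diameter at most $4r$, so if $M^i$ is connected, its image lies within $4rs$ of $q$. From now on we use only that the images are uniformly bounded.

Form $F^i$, $G_a^i$ and $\Sigma^i=F^i(M^i)$ as in Section \ref{lift}. By Lemma \ref{embed}~b) and (S1), all $\Sigma^i$ lie in one closed ball $D$, the $G_a^i$ have a common Lipschitz constant $\Lambda\geq1$, and a subsequence of each $(G_a^i)_i$ converges in $C^1(\overline B_3)$. Passing to a common subsequence, Lemma \ref{retract}~b) shows that each $(Q_a^i)_i$ converges in $C^1(D)$ to a map $Q_a$. We can therefore fix $j$ such that Lemma \ref{compare} applies to $\Sigma=\Sigma^j$ and $\Sigma'=\Sigma^i$ for every $i\ge j$.

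Each $\Sigma^i$ is the union of the sets $G_a^i(B_1)$. Thus $Q_s^i$ maps $\Sigma^j$ into $\Sigma^i$ by part c) of that lemma, onto $\Sigma^i$ by d), and injectively by b). We set
\[
M=M^j,\qquad \phi^i=(F^i)^{-1}\circ Q_s^i\circ F^j:M\to M^i.
\]
This bijection is $C^1$ by Lemma \ref{embed}~a). Lemma \ref{embed}~b) and Lemma \ref{compare}~b) give, for $X\in TM$,
\begin{equation}\label{imm}
C\,|d(f^i\circ\phi^i)(X)|\ \ge\ |d(F^i\circ\phi^i)(X)|\ \ge\ \tfrac12|dF^j(X)|\ \ge\ \tfrac12|df^j(X)|.
\end{equation}
Hence $d\phi^i$ is injective, and $\phi^i$ is a diffeomorphism.

\step{2}{Convergence}
Since $f^i=\pi_0\circ F^i$, we have
\[
f^i\circ\phi^i=\pi_0\circ Q_s^i\circ F^j\ \longrightarrow\ \pi_0\circ Q_s\circ F^j=:f\qquad\text{in }C^1(M,\R^n).
\]
By \eqref{imm}, $f$ is an immersion. The metrics $g^i$ induced by $f^i\circ\phi^i$ converge uniformly to the metric $g$ induced by $f$, so $\vol(M)\le\mathcal V$. Uniform convergence on the compact manifold $M$ gives $q\in f(M)$.

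\step{3}{A uniform $W^{2,p}$-bound}
We show by induction on $a$ that the maps $H_a^i=Q_a^i\circ F^j$ are bounded in $W^{2,p}(M)$, uniformly in $i\geq j$. For $a=0$ they all equal $F^j$. Suppose the claim holds for $a-1$.

By Lemma \ref{compare}~a), $|H_{a-1}^i-F^j|\le\frac1{10}$. So at a point $x$ with $H^i_a(x)\ne H^i_{a-1}(x)$, the vector $w_a^j(x)$ lies within $\frac3{10}$ of $K$. By \eqref{room} and Lemma \ref{embed}~a), such a point lies in $\xi_a^j(\overline B_{13/10})$. It therefore suffices to bound $H_a^i$ in the fixed $W^{2,p}$-chart $\xi_a^j|_{B_2}$. With $H=H_{a-1}^i\circ\xi_a^j$ and $\tau=\eta_a\circ H$, we have there
\[
H_a^i\circ\xi_a^j=H+(\theta\circ\pi_a\circ H)\,(G_a^i\circ\tau-H).
\]
The maps $H$ and $\tau$ are bounded in $W^{2,p}(B_2)$ by the induction hypothesis. By Lemma \ref{compare}~a), $\tau$ maps $B_2$ into $B_3$ and is bi-Lipschitz with constant $2$. So $G_a^i\circ\tau$ is bounded in $W^{2,p}(B_2)$ by (S3), and (S2) completes the induction.

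\step{4}{The curvature of the limit}
By Step 3, the maps $f^i\circ\phi^i=\pi_0\circ H_s^i$ are bounded in $W^{2,p}$. Hence $f\in W^{2,p}$, and the convergence is weak in $W^{2,p}$ (weak-$*$ if $p=\infty$). Locally $\phi^i=\xi_a^i\circ\eta_a\circ H_s^i$, so $\phi^i$ is of class $W^{2,p}$. By the chain rule $A(f^i\circ\phi^i)$ is the pullback of $A(f^i)$, and its $L^p$-norm with respect to $g^i$ is at most $\mathcal A$.

In local coordinates $A(f^i\circ\phi^i)_{\alpha\beta}=\Pi^i\,\partial_{\alpha\beta}(f^i\circ\phi^i)$, where the normal projections $\Pi^i$ converge uniformly to that of $f$. Thus $A(f^i\circ\phi^i)\rightharpoonup A(f)$ in $L^p$. Lower semicontinuity of the norm and the uniform convergence $g^i\to g$ yield
\[
\|A(f)\|_{L^p(M,g)}\le\liminf_{i\to\infty}\|A(f^i\circ\phi^i)\|_{L^p(M,g)}=\liminf_{i\to\infty}\|A(f^i\circ\phi^i)\|_{L^p(M,g^i)}\le\mathcal A.
\]
Hence $f\in\mathfrak F$. \hfill$\square$

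\begin{rem}\label{smooth}
Smooth diffeomorphisms between closed manifolds are $C^1$-dense among $C^1$-diffeomorphisms \cite[Chapter 2, \S2]{hirsch}. As $f^i$ is $C^1$, we may replace $\phi^i$ by a smooth diffeomorphism while changing $f^i\circ\phi^i$ by less than $1/i$ in $C^1$.
\end{rem}

\section{The localized theorem for proper immersions}\label{proper}

Here no single $M^j$ can serve as the domain of the limit. Instead we apply Lemma \ref{compare} to the limit of the sets $\Sigma^i$, which is a manifold because graph position is preserved in the limit. We first record the higher order form of Lemma \ref{graph}.

\begin{lemma}\label{higher}
Let $v(y)=(y,u(y))$ be a smooth graph with $|Du|\le1$ and $|\nabla^lA|\le C_l$ for all $l\geq0$. Then each derivative of $Du$ is bounded in terms of its order, $m$, $n$ and the $C_l$.
\end{lemma}

\begin{proof}
The equations of Gauss and Weingarten read, for a normal field $\nu$,
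\[
\partial_{\alpha\beta}v=A_{\alpha\beta}+\Gamma_{\alpha\beta}^\gamma\,\partial_\gamma v,\qquad
\partial_\alpha\nu=\nabla^\perp_\alpha\nu-g^{\beta\gamma}\langle\nu,A_{\alpha\beta}\rangle\,\partial_\gamma v.
\]
The first $m$ components of $\partial_{\alpha\beta}v$ vanish, so $\Gamma_{\alpha\beta}^\gamma=-\langle A_{\alpha\beta},e_\gamma\rangle$. Let $Y_l$ be the list consisting of $Du$ and the $\R^n$-valued coefficients of $A,\dots,\nabla^lA$. The equations above show that $DY_l=\Psi_l(Y_{l+1})$ for a universal smooth function $\Psi_l$. Every $Y_l$ is bounded by hypothesis, and repeated differentiation gives the claim.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{local}.}

\step{1}{Charts and lifts}
For each $k\ge1$ apply Lemma \ref{cover}, with $p=\infty$, to the set $\{k-1\le|f^i|\le k\}$. We say that the resulting charts have \emph{level} $k$. Their number is bounded independently of $i$, their scale $r\le\frac18$ depends only on $k$, and $k-2<|f^i|<k+1$ on their images. Number the charts of $f^i$ consecutively by increasing level. After passing to a diagonal subsequence, the number $s_k$ of charts of level at most $k$ is the same for all $i\ge k$. Below, $a$ ranges over the indices with $a\le s_k$ for some $k$.

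Define $F^i=(f^i,w_1^i,w_2^i,\dots)$, $G_a^i$ and $\Sigma^i$ as in Section \ref{lift}, using all the charts of $f^i$. The target is now the space $\R^\infty$ of finitely supported sequences with its Euclidean norm. Lemma \ref{embed}~a) holds with the same proof. A chart of level $k$ meets no chart of level greater than $k+2$. So for fixed $a$ and large $i$, the maps $G_a^i$ take values in one finite-dimensional coordinate subspace. They are bounded in every $C^l(B_3)$, by Lemma \ref{higher} and the description of $w_b$ in the proof of Lemma \ref{embed}~b). After a second diagonal argument, $G_a^i\to G_a$ in $C^l(B_3)$ for all $a$ and $l$.

\step{2}{The limit manifold}
Put $M=\bigcup_aG_a(B_2)\subset\R^\infty$ and $f=\pi_0|_M$. We claim that
\begin{equation}\label{limit}
M\cap Z_a=G_a(B_2),\qquad \{|f|<k\}\subset\bigcup_{a\le s_k}G_a(\overline B_1).
\end{equation}
Clearly $\pi_a(G_a(y))=(1,y)$ on $B_2$, so $G_a(B_2)\subset Z_a$. Every $z\in M$ is a limit of points $z^i\in\Sigma^i$. If $z\in Z_a$, then for large $i$ we have $z^i\in Z_a$, so $z^i=G_a^i(y^i)$ with $\pi_a(z^i)=(1,y^i)$. In the limit $\pi_a(z)=(1,y)$ and $z=G_a(y)$, and $|y|<2$ because $z\in Z_a$. If $|f(z)|<k$, then for large $i$ the point $z^i$ lies in some $G_a^i(B_1)$ with $a\le s_k$. One index $a$ occurs infinitely often, so $z\in G_a(\overline B_1)$. This proves \eqref{limit}.

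By the first relation, $G_a$ is a homeomorphism from $B_2$ onto an open subset of $M$, with inverse $\eta_a$. The transition maps $\eta_b\circ G_a$ are smooth, so these countably many charts make $M$ a smooth $m$-manifold. The map $f$ is an immersion by \eqref{chart1}, and it is proper by the second relation in \eqref{limit}.

\step{3}{Embeddings of a bounded part}
Fix $k$, and put $W=\{|f|<k+1\}\subset M$ and $s=s_{k+1}$. Let $\R^N$ be a coordinate subspace containing the images of $G_1^i,\dots,G_s^i$ for all large $i$. The sets $M\cap\R^N$ and $\Sigma^i\cap\R^N$ are in graph position, with maps $G_1,\dots,G_s$ and $G_1^i,\dots,G_s^i$. By Lemma \ref{retract}~b), Lemma \ref{compare} applies to this pair for all large $i$.

By \eqref{limit} and parts b) and c) of that lemma,
\[
\psi^i=(F^i)^{-1}\circ Q_s^i|_W:W\to M^i
\]
is a well-defined, smooth, injective immersion, hence a diffeomorphism onto an open set. For $a\le s_k$, \eqref{chart1} gives $|f|\le k+\frac12$ on $G_a(B_2)$, so $G_a(B_2)\subset W$. Part d) now shows that $\psi^i(W)$ contains $\xi_a^i(B_1)$ for all $a\le s_k$, and therefore contains $(f^i)^{-1}(\hat B_k)$. Finally, since $Q_s$ is the identity on $W$,
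\[
f^i\circ\psi^i-f=\pi_0\circ(Q_s^i-Q_s)|_W .
\]
By Lemma \ref{retract}~b) this tends to zero uniformly on $W$, and with all derivatives in the charts $G_a|_{B_2}$, $a\le s_k$.

\step{4}{The exhaustion}
For each $k$ choose $i=i_k>i_{k-1}$ so large that Step 3 applies and the last difference is at most $\frac1{3k}$, both in $C^0(W)$ and in $C^k$ of the charts with $a\le s_k$. Let $U^k=\{z\in W:|f^i(\psi^i(z))|<k\}$ and $\phi^k=\psi^i|_{U^k}$, and rename $f^{i_k}$ as $f^k$. Then $\phi^k:U^k\to(f^k)^{-1}(\hat B_k)$ is a diffeomorphism, and
\[
\{|f|<k-\tfrac13\}\subset U^k\subset\{|f|<k+\tfrac13\}.
\]
As $f$ is proper, $U^k\subset\subset U^{k+1}$, and these sets exhaust $M$. Both convergence statements hold by the choice of $i_k$.

\step{5}{The bounds in the limit}
If $|f(z)|<R$, then $|f^k(\phi^k(z))|<R$ for large $k$, and smooth convergence gives $|\nabla^lA|(z)\le C_l(R)$. Now let $\varphi\in C_c^0(\R^n)$, and let $g^k$ be the metric induced by $f^k\circ\phi^k$. For large $k$,
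\[
\int\varphi\,d\mu^k=\int_{U^k}\varphi\circ f^k\circ\phi^k\,d\!\vol_{g^k}.
\]
The integrands are supported in a fixed compact subset of $M$, because $f$ is proper and $|f^k\circ\phi^k-f|\le\frac13$. Hence the integrals converge to $\int\varphi\,d\mu$. Thus $\mu^k\to\mu$ in $C^0_c(\R^n)'$, and in particular $\mu(\hat B_R)\le\liminf_k\mu^k(\hat B_R)\le C(R)$. \hfill$\square$

\end{document}
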